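\documentclass[onecolumn,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Sq}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title{Gregory--Laflamme threshold of MGD black strings in ghost-free massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal geometric deformation (MGD) black string is treated as an exact, non-Einstein solution of 5D ghost-free massive gravity. For every deformation $\ell$ that leaves a regular non-degenerate horizon, we prove that there is a mass above which the string has no growing mode, whatever the multipole, parity or wave number. For small $\ell$ the critical mass is determined from both sides, $(2mM_c)^2=\lambda_0+\lambda_1\ell+O(\ell^2)$. Here $m$ is the graviton mass, $-\lambda_0$ is the negative Lichnerowicz eigenvalue of the Schwarzschild metric, and $\lambda_1$ is an explicit integral, which we prove to be positive. A finite brane tension, for which $\ell<0$, therefore lowers the critical mass. The stability proof uses neither spherical symmetry nor the Einstein equations, and it applies to general static black holes whose curvature is small compared with $m^2$.
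\end{abstract}

\maketitle

\section{Introduction}

A uniform black string is unstable to perturbations of long wavelength \cite{GL}. The threshold is set by the negative eigenvalue $-\lambda_0/r_h^2$ of the Lichnerowicz operator on the Euclidean Schwarzschild metric \cite{GPY,Reall}, where $r_h=2M$ and $\lambda_0\approx0.767$ \cite{LPPS}. The instability has been proved for a range of wave numbers \cite{Coll}, and a partly numerical analysis found no other unstable multipole \cite{Kudoh}. A graviton mass $m$ enters the equations in the same way as the wave number. Small Schwarzschild black holes are thus unstable in massive gravity \cite{BF,BCP}, while the 5D string loses its Gregory--Laflamme mode when $m^2r_h^2\ge\lambda_0$ \cite{LPPS}. The massive spin-2 equations have recently been separated on the Kerr metric as well \cite{DS}. All these backgrounds are Einstein spaces.

The minimal geometric deformation (MGD) \cite{Ovalle} changes the radial component of the Schwarzschild metric by a term proportional to the inverse brane tension. The resulting metric, found earlier in Refs.~\cite{CFM}, is not Einstein. Fernandes-Silva and da Rocha \cite{FR} argued that the associated black string is free of the Gregory--Laflamme instability above a critical mass, in 5D massive gravity.

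Their criterion leaves three points open. It uses the Schwarzschild eigenvalue, so it does not depend on the deformation. It rests on the transverse traceless Fierz--Pauli equation, which is consistent only on Einstein spaces. Finally, it covers only spherical modes. The last restriction matters for non-Einstein metrics. In quadratic gravity, non-Schwarzschild black holes that are stable against spherical perturbations \cite{HZ} have been found numerically to have a growing quadrupole \cite{LPZ}.

A consistent massive graviton on an arbitrary background was obtained by Bernard, Deffayet and von Strauss \cite{BDS}, by linearizing the ghost-free theory of Refs.~\cite{dRGT,HR}; see also Ref.~\cite{MV}. We know of no stability theorem for this field on a non-Einstein black hole. Here we prove one and use it to address the three points. Let $\ell>-1/4$ be the dimensionless MGD parameter. With stability defined as in Sect.~II, the results are the following.

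\begin{enumerate}
\item[(i)] There is a constant $c$ such that, for every $\ell>-1/4$, the MGD black string is stable under all perturbations if
\begin{equation}\label{main1}
m^2r_h^2\ge\lambda_0+c|\ell| .
\end{equation}
\item[(ii)] Let $\lambda_1>0$ be given by Eq.~\eqref{lambda1}. For each $\delta>0$ there are $\ell_0,c>0$ such that, for $|\ell|\le\ell_0$, the string is
\begin{equation}\label{main2}
\begin{aligned}
&\text{stable if}&& m^2r_h^2\ge\lambda_0+\lambda_1\ell+c\ell^2,\\
&\text{unstable if}&& \delta\le m^2r_h^2<\lambda_0+\lambda_1\ell-c\ell^2 .
\end{aligned}
\end{equation}
\item[(iii)] Every static black hole or black string with a compact bifurcation surface and bounded geometry, in the sense of Sect.~III\,A, is stable for all sufficiently large $m$.
\end{enumerate}

The proof uses the canonical energy of Hollands and Wald \cite{HW}. Its splitting into a positive kinetic part and a potential part, and the spectral argument for exponential growth, are due to Prabhu and Wald \cite{PW} in vacuum general relativity. We also use the St\"uckelberg fields of Ref.~\cite{AGS}. The main work is to control both parts of the energy, including their horizon terms, when the Ricci tensor is not proportional to the metric.

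Sect.~II places the MGD string in massive gravity. Sect.~III relates the stability of a general static background to its Lichnerowicz operator and proves (iii). Sect.~IV proves (i) and (ii), and Sect.~V contains the conclusions.

\section{Minimal geometric deformation in massive gravity}

In units with $r_h=2M=1$, the MGD black string is
\begin{equation}\label{mgd}
ds^2=-A\,dt^2+\frac{dr^2}{AZ^2}+r^2d\Omega_2+dy^2,\qquad
A=1-\frac1r,\quad Z^2=1+\frac{\ell}{x},\quad x=r-\frac34 .
\end{equation}
The constant $\ell$ is $\varsigma\ell/r_h$ in the notation of Ref.~\cite{FR}. In the brane-world it is negative and proportional to the inverse tension. For $\ell>-1/4$ the exterior is regular, with surface gravity $\kappa=Z(1)/2>0$. We take $y$ periodic. The constants in (i) and (ii) do not depend on the period, so all wave numbers are covered.

In the orthonormal frame, the Ricci eigenvalues along $t,r,\theta,\phi$ are
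\begin{equation}\label{ricci}
p_0=\frac{\ell}{4r^2x^2},\qquad p_1=\frac{\ell}{r^2x},\qquad p_2=p_3=-\frac{p_0+p_1}{2},
\end{equation}
so $R=0$. The sectional curvatures are
\begin{equation}\label{sec}
K_{01}=\frac{Z^2}{r^3}+p_0,\quad K_{23}=\frac{Z^2}{r^3}-p_1,\quad
K_{02}=-\frac{Z^2}{2r^3},\quad K_{12}=K_{02}+\frac{p_1-p_0}{2}.
\end{equation}
For constant $\ell\neq0$, the 4D metric does not solve Ricci quadratic gravity, since $G^r{}_r\sim\ell r^{-3}$ while the quadratic terms are $O(r^{-5})$. Ref.~\cite{FR} invokes a variable tension at this point. We instead work directly in the massive theory.

In $d+1$ dimensions, the minimal ghost-free model has a fixed reference metric $f$ and the action
\begin{equation}
\int\sqrt{-g}\,\bigl[R-2m^2(\tr\Sq-d)\bigr],\qquad \Sq=\sqrt{g^{-1}f}.
\end{equation}
Its field equation is
\begin{equation}\label{E}
E\equiv G+m^2\bigl[(\tr\Sq-d)g-\Sq\bigr]=0
\quad\Longleftrightarrow\quad
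\Sq=g+\frac1{m^2}\Bigl(\Ric-\frac{R}{2d}\,g\Bigr).
\end{equation}
As observed in Ref.~\cite{BDS}, any $g$ is an exact solution for the reference metric $f=g\Sq^2$ defined by this formula. We require the eigenvalues $s_a$ of $\Sq$ to be positive. For the string \eqref{mgd}, $s_a=1+p_a/m^2$ and $s_y=1$.

Perturbations $h=\delta g$, at fixed $f$, obey $\delta E[h]=0$. In an eigenframe of $\Sq$,
\begin{equation}\label{dS}
\delta(\Sq_{ab})=\frac{s_as_b}{s_a+s_b}\,h_{ab},\qquad \delta\tr\Sq=-\tfrac12\Sq^{ab}h_{ab}.
\end{equation}
At $\ell=0$ this gives the Fierz--Pauli equation of mass $m$ used in Refs.~\cite{LPPS,FR}.

A \emph{growing mode} is a non-zero solution $h\propto e^{\Omega t}$, with ${\rm Re}\,\Omega>0$, that is smooth across the future horizon and square integrable, with all its derivatives, near spatial infinity. We call a background \emph{stable} if it has no growing mode and the canonical energy is non-negative on compactly supported data that satisfy the constraints. We call it \emph{unstable} if some such data have negative energy. Sect.~III\,D shows that exponentially growing weak solutions then exist.

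\section{Lichnerowicz modes and stability of static black holes in massive gravity}

\subsection{Constraints and kinetic energy}

Let $g=-N^2dt^2+\gamma$, with $d\ge3$. The slice $(\Sigma,\gamma)$ is complete, its boundary is the compact bifurcation surface $\cB$, and $\rho$ is the distance to $\cB$. We assume that $\gamma$ has a smooth even extension across $\cB$ and $N$ a smooth odd one, with $\partial_\rho N=\kappa>0$ constant on $\cB$ and $N>0$ off $\cB$. Outside a collar of $\cB$, the metric $\gamma$ has bounded geometry and $\log N$ is bounded with all its derivatives.

We write $D$ for the connection of $\gamma$, $\langle\cdot,\cdot\rangle$ for its $L^2$ pairing, and $\parallel$ for directions tangent to the level sets of $\rho$. Compact support on $\Sigma$ means support away from both $\cB$ and infinity. The spatial block of $\Sq$ is $S$, and the lapse of $f$ is $N_f=s_0N$. Boost invariance gives $s_0=s_\rho$ on $\cB$.

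With shift $Nv$, the square root has the expansion
\[
\tr\Sq=N_f/N+\tr S-\tfrac12\,v\cdot S^2(s_0+S)^{-1}v+\dots
\]
This follows from $(\tr\sqrt X)^2=\tr X+2\sqrt{\det X}$ on the $2\times2$ blocks. To quadratic order, the ADM Hamiltonian is
\[
\int N\Bigl[|\pi|^2-\frac{(\tr\pi)^2}{d-1}-2v\cdot\dv\pi-m^2v\cdot S^2(s_0+S)^{-1}v\Bigr]+\mathcal V,
\]
where
\begin{equation}\label{V}
\mathcal V=\int\Bigl\{N\bigl[2m^2(\tr S-d)-R_\gamma\bigr]+2m^2N_f\Bigr\}.
\end{equation}
The shift is determined by
\begin{equation}\label{mom}
\dv\pi=-m^2S^2(s_0+S)^{-1}v .
\end{equation}
Eliminating it gives the kinetic energy $K(\pi)=\langle\pi,\cK\pi\rangle$,
\begin{equation}\label{K}
K(\pi)=\int\Bigl\{N\Bigl[|\pi|^2-\frac{(\tr\pi)^2}{d-1}\Bigr]+\frac1{m^2}\dv\pi\cdot(N_fS^{-2}+NS^{-1})\dv\pi\Bigr\}.
\end{equation}

Put $q=\delta\gamma$ and $b=\delta N$. Since $\mathcal V$ is linear in $N$, its quadratic part is $U(q)-\langle b,Cq\rangle$. This defines the potential energy $U(q)=\langle q,\cU q\rangle$. The operator $C$ and its adjoint are
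\[
Cq=\dv\dv q-\Delta\tr q+Y\cdot q,\qquad C^*a=DDa-\gamma\Delta a+Ya,\qquad Y=m^2S-\Ric_\gamma .
\]
The canonical energy is $K+U$, and the linearized equations are
\begin{equation}\label{ham}
\dot q=2\cK\pi,\qquad \dot\pi=-2\cU q+C^*b,\qquad Cq=0 .
\end{equation}
The background satisfies $R_\gamma=2m^2(\tr S-d)$ and $C^*N=m^2N_f\gamma$.

Now define
\[
k=S^{-1}(\dv S-D\tr S),\qquad w=\frac{\tr Y}{d-1}+\dv k-|k|^2,
\]
\[
Qu=\sym D\bigl[S^{-1}(Du+uk)\bigr]+\frac{m^2u\,\gamma}{d-1},\qquad
Q^*\pi=(\dv-k\cdot)(S^{-1}\dv\pi)+\frac{m^2\tr\pi}{d-1}.
\]
The constraint structure of the theory \cite{HR} takes the form of three identities,
\begin{equation}\label{ids}
\dv C^*a=m^2S(Da+ak),\qquad Q^*C^*=CQ=m^2w,\qquad \cK C^*a=-Q(N_fa).
\end{equation}
The first follows from $\dv Y=m^2Sk$, which is the Bianchi identity combined with the background equation for $R_\gamma$. The second follows from the first by substitution. For the third, $C^*N=m^2N_f\gamma$ and the first identity give
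\[
\cK C^*a=N\,DDa-a\,DDN-\frac{m^2N_fa\,\gamma}{d-1}-\sym D\bigl[(N_fS^{-1}+N)(Da+ak)\bigr].
\]
The first identity with $a=N$ reads $DN+Nk=S^{-1}DN_f$. Hence the vector in brackets is $S^{-1}(Du+uk)+N\,Da-a\,DN$, with $u=N_fa$, and the third identity follows.

For the rest of this section we assume that
\begin{equation}\label{hyp}
\Sq,\ \tr Y\ \text{and}\ w\ \text{are bounded below by positive constants},\qquad Y_{\rho\rho}>0\ \text{on }\cB .
\end{equation}
Since $\cB$ is totally geodesic,
\begin{equation}\label{LB}
(C^*a)_{\rho\rho}=L_\cB a\ \text{ on }\cB,\qquad L_\cB=-\Delta_\cB+Y_{\rho\rho},
\end{equation}
and $L_\cB$ is positive and invertible.

By \eqref{ids}, $C\cK=-N_fQ^*$, so the secondary constraint is $Q^*\pi=0$. Let $\cQ$ and $\cP$ be the spaces of smooth compactly supported solutions of $Cq=0$ and $Q^*\pi=0$. Then $\cK\cP\subset\cQ$. The differential operator $\Pi=1-C^*(m^2w)^{-1}Q^*$ projects compactly supported tensors onto $\cP$, and
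\begin{equation}\label{KPi}
K(\Pi p,\Pi p')=\langle p,\cK\Pi p'\rangle=K(p,p')+\int\frac{N_f}{m^2w}\,Q^*p\;Q^*p' .
\end{equation}

For $\pi\in\cP$, solve $-(d-1)\Delta a+a\tr Y=-\tr\pi$, with $a=0$ on $\cB$ and $a$ decaying at infinity. Then $\pi+C^*a$ is traceless. By \eqref{ids},
\[
K(\pi,C^*a)=0,\qquad K(C^*a)=-m^2\int N_fwa^2 .
\]
No boundary term appears. Indeed, each is proportional to $N$, to $a$, or to the tangential trace $\tr_\parallel Q(N_fa)$, and the last vanishes on $\cB$ because $N_fa=O(\rho^2)$. Therefore
\begin{equation}\label{Kpos}
K(\pi)\ge\int\bigl(N|\pi+C^*a|^2+m^2N_fwa^2\bigr),
\end{equation}
and $K$ is positive definite on $\cP$.

\subsection{The Euclidean action}

The metric $N^2d\tau^2+\gamma$, with $\tau$ of period $2\pi/\kappa$, defines a smooth complete manifold $X$ of bounded geometry. We use only \emph{static} tensors on $X$, meaning tensors invariant under translation and reflection of $\tau$. Integrals over $X$ are taken per unit $\tau$, and $\Rm(H,H)=R_{acbd}H^{ab}H^{cd}$.

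Let $I(h)=2\int_Xh\cdot\delta E[h]$. This is four times the quadratic part of the Euclidean action, which on static metrics is \eqref{V}. For a lapse perturbation $h_b=2Nb\,d\tau^2$, we therefore have
\begin{equation}\label{IU}
I(q,q')=4U(q,q'),\qquad I(q,h_b)=-2\langle b,Cq\rangle,\qquad I(h_b,h_{b'})=0,
\end{equation}
whenever one argument has compact support in $\Sigma$.

For a pair $\Phi=(H,\zeta)$ of a symmetric tensor and a one-form, set
\[
h[\Phi]=H+\Lie_\xi g,\qquad \xi=\Sq^{-1}\zeta,\qquad F_{ab}=\nabla_a\zeta_b-\nabla_b\zeta_a,
\]
\[
\|\Phi\|^2=\int_X\bigl(|\nabla H|^2+m^2|H|^2+m^2|F|^2+m^4|\zeta|^2\bigr).
\]
Let $\mathfrak H$ be the completion, in this norm, of the smooth static pairs of compact support in $X$. Let also
\[
\epsilon=\sup_X\bigl(m^{-2}|\Ric|+m^{-3}|\nabla\Ric|+m^{-4}|\nabla^2\Ric|\bigr).
\]

We claim that $I(h[\Phi])=J(\Phi)$, where $J$ is the integral of a quadratic expression in $H,\nabla H,\zeta,F$ with bounded coefficients. Thus $J$ extends to $\mathfrak H$. We also claim that, for small $\epsilon$,
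\begin{equation}\label{Jerr}
|J(\Phi)-J_0(\Phi)|\le c_d\,\epsilon\,\|\Phi\|^2,
\end{equation}
where $c_d$ depends only on $d$ and
\begin{align}
J_0=\int_X\Bigl[&|\nabla H|^2-2\Rm(H,H)-2|\dv H|^2+2\dv H\cdot\nabla\tr H-|\nabla\tr H|^2\nonumber\\
&+m^2\bigl(|H|^2-(\tr H)^2\bigr)-4m^2\zeta\cdot(\dv H-\nabla\tr H)+m^2|F|^2\Bigr].\label{J0}
\end{align}

The terms quadratic in $H$ follow from \eqref{dS} and the standard formula for $\delta G$. The mixed term is $-8\int_X\xi\cdot\dv\delta E[H]$. By the Bianchi identity, $\dv\delta E=m^2\delta(\nabla\tr\Sq-\dv\Sq)$. This has the form $m^2[a_1(\Sq)\nabla H+a_2(\Sq)(\nabla\Sq)H]$, with smooth $a_1,a_2$, and it equals $\tfrac12m^2(\dv H-\nabla\tr H)$ when $\Sq=1$.

For the terms quadratic in $\zeta$, covariance trades the variation $\Lie_\xi g$ for the variation $-\Lie_\xi f$ of the reference metric. Hence
\[
I(\Lie_\xi g)=4m^2\int_X\nabla^a\xi^b\,(T_{ab}-g_{ab}\tr T),\qquad \Sq T+T\Sq=\Lie_\xi f .
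\]
In an eigenframe of $\Sq$,
\[
T_{ab}=\nabla_b\zeta_a+\frac{s_b}{s_a+s_b}F_{ab}+O(\nabla\Sq)\zeta .
\]
After integration by parts, the first term contributes $-4m^2\Ric(\xi,\zeta)$. The second contributes $2m^2\sum F_{ab}^2/(s_a+s_b)$ and terms $m^2O(\nabla\Sq)\zeta F$. The third contributes terms $m^2O(\nabla\Sq)\zeta\nabla\zeta$ and $m^2O(|\nabla\Sq|^2)\zeta\zeta$. In the former we insert
\[
2\zeta_c\nabla_a\zeta_b=\nabla_a(\zeta_b\zeta_c)+\nabla_b(\zeta_a\zeta_c)-\nabla_c(\zeta_a\zeta_b)+\zeta_cF_{ab}+\zeta_bF_{ca}+\zeta_aF_{cb}
\]
and integrate by parts. Only $\zeta F$ and $\zeta\zeta$ terms remain, with coefficients of size $\epsilon m^3$ and $\epsilon m^4$. Both claims follow.

By density, $J$ is unchanged under $(H,\zeta)\mapsto(H-\Lie_\eta g,\zeta+\Sq\eta)$ for every static $\eta\in W^{2,2}(X)$.

\subsection{Potential energy}

For traceless $H$, define
\begin{equation}
\tilde J(H,\zeta)=J(H,\zeta)+2\int_X\bigl|\dv H+(m^2+2\Ric)\xi\bigr|^2 .
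\end{equation}
Completing the square in \eqref{J0} gives
\begin{equation}\label{Jt}
\tilde J=\int_X\bigl[|\nabla H|^2-2\Rm(H,H)+m^2|H|^2+m^2|F|^2+2m^4|\zeta|^2\bigr]+O(\epsilon)\|\Phi\|^2 .
\end{equation}
We show that \emph{$U\ge0$ on $\cQ$ if $\tilde J\ge0$ on the pairs with traceless $H$.} The idea is to complete $q$ by a suitable lapse and pass to a traceless gauge.

Fix $q\in\cQ$. On $X$ one has $(\dv\dv-\Delta\tr)h_b=-2N^{-1}\Delta_\gamma b$. Thus, for $h=q+h_b$, the condition
\begin{equation}\label{lapse}
2(\dv\dv h-\Delta\tr h)+m^2\tr h=0\quad\text{on }X\setminus\cB
\end{equation}
is an equation for $(-2\Delta_\gamma+m^2)b$ with a compactly supported source. Take its decaying solution with $\partial_\rho b=0$ on $\cB$. It is smooth and even in $\rho$.

The tensor $h_b$ is singular on $\cB$, but the singularity is a Lie derivative. Let $\xi_0=(b\,DN-N\,Db)/\kappa^2$. The normal and spatial frame components of $h_b-\Lie_{\xi_0}g$ are
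\[
\frac2N\Bigl[b\Bigl(1-\frac{|DN|^2}{\kappa^2}\Bigr)+\frac{N\,Db\cdot DN}{\kappa^2}\Bigr],\qquad
\frac2{\kappa^2}\,(N\,DDb-b\,DDN).
\]
Both are smooth in $\rho$ and vanish on $\cB$, so this tensor is Lipschitz on $X$. Also $(S\xi_0)_\parallel=O(\rho)$. Hence $\Phi_b=(h_b-\Lie_{\xi_0}g,\,S\xi_0)$ is the limit in $\mathfrak H$ of $\chi(n\rho)\Phi_b$, where $\chi$ rises from $0$ to $1$ on $[1,2]$.

The spatial part of $h[\chi\Phi_b]$ is $2\sym(d\chi\otimes\xi_0)$, and $\xi_0=(b/\kappa)\partial_\rho$ on $\cB$. Eqs.~\eqref{IU} and \eqref{LB} then give
\begin{equation}\label{bdry}
J(\Phi_b)=\lim_{n\to\infty}I\bigl(h_b,h[\chi\Phi_b]\bigr)=-\frac4\kappa\int_\cB b\,L_\cB b\le0 .
\end{equation}
Since $Cq=0$, the pair $\Phi_1=(H_1,S\xi_0)=(q,0)+\Phi_b$ satisfies
\begin{equation}\label{Ulow}
J(\Phi_1)=4U(q)+J(\Phi_b)\le4U(q).
\end{equation}

Next write $\mathcal DH=\dv H-\frac12\nabla\tr H$, and let $\Delta_H=-\Delta+\Ric\ge0$ be the Hodge Laplacian. Solve
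\[
(\Delta_H+m^2)\eta=-\mathcal DH_1-(m^2+2\Ric)\xi_0,\qquad\eta\in W^{2,2}(X),
\]
and set $H=H_1-\Lie_\eta g$ and $\xi=\xi_0+\eta$. Then
\begin{equation}\label{gauge}
\mathcal DH+(m^2+2\Ric)\xi=0 .
\end{equation}

Off $\cB$ we have $H=h-\Lie_\xi g$, so \eqref{gauge} reads $(\Delta_H+m^2)\xi=-\mathcal Dh$. Its divergence and \eqref{lapse} imply $(-\Delta+m^2)\tr H=0$ off $\cB$. Now $\tr H\in W^{1,2}(X)$, and functions that vanish near a submanifold of codimension two are dense in this space. Hence $\tr H=0$. Eqs.~\eqref{Ulow} and \eqref{gauge} yield $4U(q)\ge\tilde J(H,\Sq\xi)$, as required.

\subsection{Energy and growing modes}

We first show that \emph{there is no growing mode if $U\ge0$ on $\cQ$.} This needs care, because a mode that is regular on the future horizon can be singular on $\cB$.

Let $\alpha=\Omega/\kappa$, and use the Kruskal coordinates $V_\pm=\pm\rho e^{\pm\kappa t}$ together with coordinates $\vartheta$ on $\cB$. A component of the mode with $j_\pm$ lower indices $\pm$ is $V_+^{\alpha-j_++j_-}$ times a smooth function of $(V_+V_-,\vartheta)$. On $t=0$, let $\cE^j$ denote $\rho^j$ times a smooth function of $(\rho^2,\vartheta)$. The most singular components are $h_{++}\in\cE^{\alpha-2}$ and $h_{+\parallel}\in\cE^{\alpha-1}$.

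If $\alpha=1$, the leading coefficient $c_0(\vartheta)$ of $h_{++}$ vanishes. To see this, note that $q-c_0\,d\rho^2/\rho$ is then smooth up to $\cB$. If $\mathsf k$ is the mean curvature of the level sets of $\rho$, which is odd in $\rho$, then
\[
C(p\,d\rho^2)=-\Delta_\parallel p+\partial_\rho(\mathsf kp)+(\mathsf k^2+Y_{\rho\rho})p .
\]
The $1/\rho$ term of $Cq=0$ is therefore $L_\cB c_0=0$, so $c_0=0$.

For any $\alpha$, consider the one-form
\[
\xi=a_0(\vartheta)V_+^{\alpha-1}dV_++V_+^\alpha a_\parallel(\vartheta)\cdot d\vartheta,
\]
cut off away from $\cB$. The leading $++$ coefficient of $\Lie_\xi g$ is $2(\alpha-1)a_0$. The leading $+\!\parallel$ coefficient is $\alpha a_\parallel$ plus terms in $a_0$. We can thus arrange that $H=h-\Lie_\xi g$ has $H_{++}\in\cE^\alpha$ and $H_{+\parallel}\in\cE^{\alpha+1}$. If $\alpha=1$, the function $a_0$ remains free.

Let $a=-a_0\rho^{\alpha-1}+\dots$ be the component of $\xi$ along the unit normal to $\Sigma$. The perturbation $\Lie_\xi g$ changes the extrinsic curvature by $DDa-a\,DDN/N$, so its momentum is $C^*a-m^2s_0a\gamma$. The extrinsic curvature of $H$ is $(\Omega H_{ij}-2D_{(i}H_{j)t})/2N$. It follows that $\pi=\pi'+C^*a$, with $\pi'_{\rho\rho},\pi'_{\parallel\parallel}\in\cE^{\alpha-1}$ and $\pi'_{\rho\parallel}\in\cE^\alpha$.

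Let $c_1$ be the leading coefficient of $\pi'_{\rho\rho}$. We have $v_\rho=2(\alpha-1)a_0\rho^{\alpha-2}+\dots$ and $s_0=s_\rho$ on $\cB$. By \eqref{ids}, the terms in $a_0$ cancel from the $\rho^{\alpha-2}$ part of \eqref{mom}, which leaves $(\alpha-1)c_1=0$. If $\alpha=1$, we use \eqref{LB} to choose $a_0$ so that $c_1=0$. In all cases,
\begin{equation}\label{orders}
\pi'_{\rho\rho}\in\cE^{\alpha+1},\qquad\pi'_{\rho\parallel}\in\cE^{\alpha},\qquad\pi'_{\parallel\parallel}\in\cE^{\alpha-1}.
\end{equation}

Let $\chi_n$ equal $\chi(n\rho)$ near $\cB$, with a further cutoff at $\rho\sim n$, and put $\pi_n=\Pi(\chi_n\pi')\in\cP$. Since $Q^*\pi=0$, we have $\pi-\pi_n=\Pi((1-\chi_n)\pi')$. Pairing \eqref{ham} with $\cK\bar\pi_n\in\cQ$ gives
\begin{equation}\label{test}
\Omega^2K(\pi,\bar\pi_n)+4U(\cK\pi,\cK\bar\pi_n)=0 .
\end{equation}
If $\pi$ is replaced by $\pi_n$ here, the errors are integrals over the two cutoff shells. The outer one tends to zero by square integrability.

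In the inner shell, let $\alpha_r={\rm Re}\,\alpha>0$, and let $p$ be $\chi_n\pi'$ or $(1-\chi_n)\pi'$. By \eqref{orders} and $S_{\rho\parallel}=O(\rho)$, the tensors $p$, $\dv p$ and $Q^*p$ are all $O(\rho^{\alpha_r-1})$. These bounds are uniform in $n$ and persist under $\rho\partial_\rho$ and $\partial_\vartheta$. Since $N=O(\rho)$, Eq.~\eqref{KPi} bounds the error in $K$ by $O(n^{-2\alpha_r})$.

Moreover, $\cK\Pi p=\cK p+Qu$, where $u=N_fQ^*p/m^2w=O(\rho^{\alpha_r})$. This is the spatial part of some $h[H,\zeta]$ with $H=O(\rho^{\alpha_r})$ and $\zeta=\frac12du+O(\rho^{\alpha_r})$. Hence $\nabla H$, $\zeta$ and $F$ are $O(\rho^{\alpha_r-1})$. Both arguments of $U$ satisfy the constraint, so by \eqref{IU} we may evaluate $4U$ as $J$. This error is again $O(n^{-2\alpha_r})$.

Thus
\[
\Omega^2K(\pi_n,\bar\pi_n)+4U(\cK\pi_n,\cK\bar\pi_n)\to0 .
\]
Both forms are non-negative and $\Omega^2\notin(-\infty,0]$, so $K(\pi_n,\bar\pi_n)\to0$. On any compact set, $\pi_n=\pi$ for large $n$. The Cauchy--Schwarz inequality then gives $\Omega\langle q,p\rangle=2K(\pi,\Pi p)=0$ for every compactly supported $p$, so $q=0$. Applying $Q^*$ to $\Omega\pi=C^*b$ gives $b=0$. Hence $\pi=0$, $v=0$ and $h=0$.

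Conversely, suppose that $U(q)<0$ for some $q\in\cQ$. We adapt the argument of Ref.~\cite{PW}. Give $\cQ$ the Hilbert norm
\[
\|q\|_*=\sup_{\pi\in\cP}|\langle q,\pi\rangle|/K(\pi)^{1/2}.
\]
It is finite by \eqref{Kpos}, since $\langle q,C^*a\rangle=0$. The identity $\langle q,p\rangle=\langle q,\Pi p\rangle$ shows that it is non-degenerate and that the completion consists of distributions.

The equation of motion is $\ddot q=-\mathcal Aq$, where $\mathcal A=4\cK\Pi\cU$ maps $\cQ$ to itself and $(q',\mathcal Aq)_*=4U(q',q)$. Being real and symmetric, $\mathcal A$ has self-adjoint extensions, and every one of them has negative spectrum. Take $q_*\neq0$ with spectral support in a compact subset of $(-\infty,0)$. Then $e^{t\sqrt{-\mathcal A}}q_*$ is a weak solution whose norm grows exponentially. This justifies our definition of instability.

Combining these results with \eqref{Jt} gives the following criterion. \emph{Suppose that $Y_{\rho\rho}>0$ on $\cB$ and that, for some $\theta\in(0,1]$ and all static traceless $H$,}
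\begin{equation}\label{crit}
\int_X\bigl[|\nabla H|^2-2\Rm(H,H)+m^2|H|^2\bigr]\ge\theta\int_X\bigl[|\nabla H|^2+m^2|H|^2\bigr].
\end{equation}
\emph{Then the background is stable if $\epsilon\le c'_d\,\theta$, where $c'_d>0$ depends only on $d$.}

The other conditions in \eqref{hyp} are automatic here, because $\Sq=1+O(\epsilon)$, $\tr Y=m^2(2d-\tr S)$ and $w=m^2[d/(d-1)+O(\epsilon)]$. For a fixed metric and large $m$, all the hypotheses hold with $\theta=1/2$. This proves (iii).

\section{Gregory--Laflamme threshold of MGD black strings}

\subsection{The Schwarzschild mode}

We need some properties of the mode of Ref.~\cite{GPY}, which we derive so that no numerical input is required. Consider $\Delta_L=-\nabla^2-2\Rm$ on static traceless tensors of the 4D Euclidean Schwarzschild metric. Its negative spectrum is discrete, since the curvature decays.

A spherically symmetric tensor has the frame components
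\begin{equation}\label{psi}
\psi={\rm diag}(\mu+\nu,\ \mu-\nu,\ -\mu,\ -\mu),\qquad|\psi|^2=4\mu^2+2\nu^2,\qquad\nu(1)=0 .
\end{equation}
Its Lichnerowicz density is
\begin{equation}
L_0=A(4\mu'^2+2\nu'^2)+\frac{2A'^2}{A}\nu^2+\frac{4A}{r^2}(2\mu-\nu)^2-\frac4{r^3}(4\mu^2-\nu^2).
\end{equation}
The choice $\mu=r^{-3}$, $\nu=0$ gives $\int r^2L_0\,dr=-14/15$ and $\int r^2|\psi|^2dr=4/3$. The lowest spherical eigenvalue $-\lambda_0$ therefore satisfies $\lambda_0\ge7/10$.

Now let $H$ be orthogonal to the spherical tensors. Put $\mathsf e=\frac12{\rm diag}(1,1,-1,-1)$ and $e=H\cdot\mathsf e$, and let $H_\times$ be the mixed radial--angular part of $H$. Then $2\Rm(H,H)\le(4e^2+|H_\times|^2)/r^3$. For an angular frame direction $i$,
\[
\mathsf e\cdot\nabla_iH=\nabla_ie-2\sqrt A\,H_{1i}/r .
\]
The function $e$ has zero mean on each sphere. Using $|a-b|^2\ge|a|^2/r-|b|^2/(rA)$, the angular derivatives thus contribute at least $2(e^2-|H_\times|^2)/r^3$ after integration over the sphere. So $\Delta_L$ is bounded below, on such $H$, by the radial scalar operator $-\Delta-3/r^3$. For the positive function $\varphi=r^{-7/4}e^{-2r/3}$,
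\[
\frac{(-\Delta-3r^{-3})\varphi}{\varphi}=-\frac49-\frac5{9r}+\frac{17}{48r^2}+\frac1{16r^3}>-\frac23 ,
\]
which bounds that operator below by $-2/3>-\lambda_0$.

The ground state, denoted by $\psi$ from now on, is therefore spherical. The only cross term in $L_0$ is $-16A\mu\nu/r^2$, which has a negative coefficient. By the Perron--Frobenius argument, the ground state is simple and we may take $\mu,\nu>0$ for $r>1$. It decays exponentially.

The tensor $\psi$ is transverse, since otherwise $\dv\psi$ would be a negative mode of $-\nabla^2$ on vectors. Transversality reads
\begin{equation}\label{trans}
\bigl[r^4(\mu-\nu)\bigr]'=\frac{r^3(3-2r)}{r-1}\,\nu .
\end{equation}
So $r^4(\mu-\nu)$ increases from $\mu(1)\ge0$ up to $r=3/2$, and then decreases to zero. Hence $0<\nu<\mu$ for $r>1$.

\subsection{The shift of the threshold}

We identify static tensors on the Euclidean MGD strings through their frame components. Once $\tau$ is rescaled to a fixed period, the coframe differs from the Schwarzschild one by the factors $1/Z(1)$ and $1/Z(r)$ in the directions $0$ and $1$. These factors agree on the horizon, so the identification is smooth there. The coefficients of $I$, $J$ and $\tilde J$ then depend smoothly on $(\ell,m^2)$, uniformly on $X$. For $y$-independent spherical tensors, we take integrals per unit length and solid angle.

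Eq.~\eqref{trans} does not involve $Z$, so $\psi$ is transverse and traceless for every $\ell$. Since $R=0$, Eq.~\eqref{dS} gives
\[
I(\psi)=\int_X\Bigl[|\nabla\psi|^2-2\Rm(\psi,\psi)+m^2|\psi|^2+\sum_ap_a\psi_{aa}^2\Bigr].
\]
With \eqref{ricci} and \eqref{sec}, this becomes the exact expression
\begin{equation}\label{Ipsi}
I(\psi)=\int_1^\infty r^2dr\Bigl\{ZL_0+Z^{-1}\bigl[m^2|\psi|^2+(p_1-p_0)(8\mu^2-6\mu\nu)+(5p_0+p_1)\nu^2\bigr]\Bigr\}.
\end{equation}
Its derivative at $\ell=0$, $m^2=\lambda_0$ is
\[
\partial_\ell I=\int_1^\infty dr\Bigl[\frac{r^2(L_0-\lambda_0|\psi|^2)}{2x}+\frac{r-1}{x^2}(8\mu^2-6\mu\nu)+\Bigl(\frac5{4x^2}+\frac1x\Bigr)\nu^2\Bigr].
\]

The eigenvalue equation gives $L_0+\lambda_0|\psi|^2=\frac12\Delta|\psi|^2$. We integrate by parts, using $r^2\Delta x^{-1}=\frac12x^{-2}-\frac38x^{-3}$, and normalize $\int r^2|\psi|^2dr=1$. The result is
\begin{equation}\label{Iexp}
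I(\psi)=m^2-\lambda_0-\lambda_1\ell+O\bigl(\ell^2+|\ell|\,|m^2-\lambda_0|\bigr),
\end{equation}
where, with $z=1/(4x)\in(0,1]$,
\begin{equation}\label{lambda1}
\lambda_1=\int_1^\infty\frac{dr}{x}\Bigl[(4\lambda_0r^2-8+6z+6z^2)\mu^2+6(1-z)\mu\nu+(2\lambda_0r^2-1-6z+3z^2)\nu^2\Bigr].
\end{equation}

The integrand is positive. Write the bracket as $\mu^2(b_0+b_1j+b_2j^2)$, with $j=\nu/\mu\in(0,1)$. Clearly $b_1\ge0$. From $\lambda_0\ge7/10$ and $r=\frac34+\frac1{4z}$,
\[
b_0\ge\frac{63}{40}-8+\Bigl(\frac{21}{20z}+6z\Bigr)+\Bigl(\frac7{40z^2}+6z^2\Bigr)>\frac{63}{40}-8+5+2>0,
\]
\[
b_0+b_1+b_2=6\lambda_0r^2-4+(3z-1)^2>0 .
\]
If $b_2\ge0$, positivity is immediate. If $b_2<0$, the polynomial is concave and positive at $j=0$ and $j=1$. Hence $\lambda_1>0$.

\subsection{Stability above the threshold}

On the horizon, $Y_{\rho\rho}=m^2s_1+1+4\ell$, which is positive whenever $s_1>0$. The remaining conditions in \eqref{hyp} hold when $\epsilon$ is small.

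First let $\ell$ be small and $|m^2-\lambda_0|\le\delta_1$, where $\delta_1$ is smaller than the gap above the ground state. Decompose a static pair with traceless $H$ as
\[
(H,\zeta)=(\phi(y)\psi,0)+\Phi_\perp,
\]
with $H_\perp$ orthogonal to $\psi$ at each $y$. At $\ell=0$, Eq.~\eqref{Jt} is exact, and the curvature acts only on the 4D traceless part of $H$. The two pieces then decouple, and $\tilde J(\Phi_\perp)\ge2\theta\|\Phi_\perp\|^2$ for some fixed $\theta>0$.

For $\ell\ne0$, the form changes by $O(\ell)$ in norm. The cross term is at most $c|\ell|\,\|\phi\|_{W^{1,2}}\|\Phi_\perp\|$. The diagonal term is
\[
\tilde J(\phi\psi,0)=\int dy\,\bigl[I(\psi)\phi^2+(1+O(\ell))\phi'^2\bigr],
\]
because $\phi\psi$ is transverse and traceless. Absorbing the cross term gives
\[
\tilde J\ge\int dy\,\bigl[(I(\psi)-c\ell^2)\phi^2+\tfrac12\phi'^2\bigr]+\theta\|\Phi_\perp\|^2 .
\]
By \eqref{Iexp}, this is non-negative if $m^2\ge\lambda_0+\lambda_1\ell+c\ell^2$, with a larger $c$. For $m^2\ge\lambda_0+\delta_1$ and small $\ell$, the inequality \eqref{crit} holds with a fixed $\theta$, and $\epsilon=O(\ell)$. This proves the first line of \eqref{main2}, and with it \eqref{main1} for $|\ell|\le\ell_0$.

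For arbitrary $\ell>-1/4$, Eqs.~\eqref{ricci} and \eqref{sec} give
\[
|\Rm|\le c(1+|\ell|),\qquad|\nabla^n\Ric|\le c|\ell|(1+|\ell|)^{n/2}\quad(n=0,1,2).
\]
These bounds are uniform as $\ell\to-1/4$. Indeed, $p_1-p_0$ vanishes at $r=1$, so each frame component of $\nabla\Ric$ is $\ell Z\sqrt A$ times a smooth decaying function of $r$. A further covariant derivative produces only the factors $AZ^2$, $(AZ^2)'$ and $A'Z^2$.

Hence, if $|\ell|\ge\ell_0$ and $m^2\ge c|\ell|$ with $c$ large, \eqref{crit} holds with $\theta=1/2$ and $\epsilon$ is as small as required. This completes the proof of (i).

\subsection{Instability below the threshold}

Let $\delta\le m^2\le\lambda_0+\delta_1$. We start at $\ell=0$, where the spatial part $q_\psi$ of $\psi$ obeys $Cq_\psi=(m^2-\lambda_0)\tr q_\psi$. Let $\xi$ be the radial vector field that vanishes on $\cB$ and solves
\[
2m^2\dv_\gamma\xi=(\lambda_0-m^2)\tr q_\psi .
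\]
It is smooth on $X$, decays like $r^{-2}$, and has $F=0$. The spatial part of $h_0=\psi+\Lie_\xi g$ satisfies the constraint, and \eqref{J0} gives $I(h_0)=m^2-\lambda_0$.

For a function $u$, define the pair
\[
\Psi_u=\Bigl(\frac{m^2u\,g}{d-1},\ \tfrac12(du+uk)\Bigr).
\]
The spatial part of $h[\Psi_u]$ is $Qu$, and $\|\Psi_u\|\le c\|u\|_{W^{1,2}(X)}$. For small $\ell$, transfer $h_0$, with spatial part $q_0$, to the deformed string and set
\[
h=h_0+h[\Psi_u],\qquad u=-Cq_0/m^2w=O(\ell).
\]
By \eqref{ids}, the spatial part $q$ of $h$ satisfies $Cq=0$.

The number $I(h)$ is smooth in $(\ell,m^2)$ and equals $m^2-\lambda_0$ at $\ell=0$. At $(0,\lambda_0)$ we have $h=\psi$ and $\delta E[\psi]=0$, so the $\ell$-derivative there is $-\lambda_1$. Thus $I(h)$ also has the expansion \eqref{Iexp}. In particular, $I(h)<0$ in the range given by the second line of \eqref{main2}.

It remains to make $q$ compactly supported. Choose a radial function $u_1$ that vanishes at large $r$ and equals the constant $m^{-2}\tr_\parallel q|_\cB$ near $\cB$. Let $h'=h-h[\Psi_{u_1}]$, with spatial part $q'$. Then $Cq'=-m^2wu_1$ and, by parity, $\tr_\parallel q'=O(\rho^2)$.

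Let $\chi_n$ be a fixed function of $n^{-1}\log\rho$ that rises from $0$ to $1$ on $e^{-2n}<\rho<e^{-n}$, with an ordinary cutoff at $r\sim n$. Then
\[
q_n=\chi_nq'+Qu_n\in\cQ,\qquad u_n=-\frac{C(\chi_nq')}{m^2w}=\chi_nu_1-\frac{[C,\chi_n]q'}{m^2w}.
\]
Near $\cB$,
\[
[C,\chi_n]q'=-\chi_n''\tr_\parallel q'+O(\rho)\chi_n'=O(1/n),
\]
and its gradient is $O(1/n\rho)$. Hence $u_n\to u_1$ and $\chi_nh'\to h'$ in $W^{1,2}(X)$. By the continuity of $J$,
\[
4U(q_n)=J\bigl((\chi_nh',0)+\Psi_{u_n}\bigr)\to I(h)<0 .
\]
This completes the proof of (ii).

The data $q_n$ are independent of $y$. If we multiply one of them by $\cos(k_yy)$ and apply the projector $1-Q(m^2w)^{-1}C$, the mean energy per unit length tends to $U(q_n)/2$ as $k_y\to0$. A sufficiently long string below the threshold is therefore also unstable to perturbations that vary along it.

\section{Conclusions}

In minimal ghost-free massive gravity, every regular non-extremal MGD black string is stable above a finite mass, under perturbations of all multipoles and wave numbers. For small deformations, the critical mass is
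\begin{equation}
M_c=\frac{\sqrt{\lambda_0}}{2m}\Bigl[1+\frac{\lambda_1}{2\lambda_0}\,\ell+O(\ell^2)\Bigr],\qquad\lambda_1>0 .
\end{equation}
The leading term is the Schwarzschild threshold \cite{LPPS} on which the criterion of Ref.~\cite{FR} is based. The correction is of first order in the inverse brane tension, which is the order to which Ref.~\cite{FR} works. Since $\ell<0$, there are stable MGD strings at masses for which the Schwarzschild string is unstable. For small $\ell>0$, the Schwarzschild criterion does not suffice for stability.

The constants $c$ and $\ell_0$ have not been evaluated, and a window of width $O(\ell^2)$ around the threshold is left undecided. Below the threshold, we obtained smooth data of negative energy and growing weak solutions, without isolating a single smooth mode. As for the Schwarzschild string in massive gravity, the reference metric is adapted to the background. The results concern that theory, and they do not decide the stability of a warped Einstein bulk.

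The criterion \eqref{crit} needs no symmetry beyond staticity. It therefore also applies to those extended MGD metrics, proposed for study in Ref.~\cite{FR}, that have a regular non-degenerate horizon and a regular asymptotically flat exterior.

\end{document}
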